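\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\sub}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcap}{\mathcal{M}_{\mathrm{cap}}}
\newcommand*{\n}[1]{\left\|#1\right\|}
\newcommand*{\inn}[2]{\left\langle #1, #2 \right\rangle}

\title{A short proof of the scaling limit of Dirichlet problems in supercritically perforated domains via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sato recently proved that solutions of Dirichlet problems on arbitrary open sets with vanishing torsional rigidity, once divided by that rigidity, subconverge to a fixed measure times the source. He also obtained an optimal error estimate. We give a short proof of this theorem in its full generality, including nonsymmetric coefficients and relaxed Dirichlet problems. The proof pairs the error with a solution of the adjoint problem and rescales space so that the torsional rigidity equals one. What remains is a single a priori bound, which follows from the Sobolev inequality in $W^{1,1}$. The torsional Hardy inequality is not used, and the constant in the error estimate is explicit and independent of the dimension.
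\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Consider the Poisson equation with zero boundary values in a bounded domain from which a periodic array of small balls has been removed. Depending on the size of the balls, the holes disappear in the limit, produce a term of order zero \cite{CM}, or force the solutions to vanish. In the last case, called supercritical, suitably rescaled solutions converge to a constant multiple of the source \cite{Lions,Jing}. For arbitrary sequences of open sets, the unscaled limit is described by the theory of relaxed Dirichlet problems \cite{DMMosco,DMG,DMMurat}.

Sato \cite{Sato} found the rescaled limit for arbitrary sequences whose unscaled limit is zero. His proof, the only one we know of, passes through the torsional Hardy inequality of Brasco and Ruffini \cite{BR} and the relation between torsion functions and Poincar\'e constants, both extended to nonsymmetric operators and capacitary measures. These tools do not appear in the statement, which suggests the following question.

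\begin{question}
Can Sato's theorem be derived directly from the Sobolev inequality?
\end{question}

We show that it can, with no loss in the hypotheses or the conclusions.

\subsection{Overview of main results}
We state the result here for open sets. The general version, which is \cite[Theorem 3.1]{Sato}, is Theorem \ref{thm: main} below.

Let $D \sub \R^{d}$, $d \ge 2$, be bounded and open, let $D^{\varepsilon} \sub D$ be nonempty and open, and let $A^{\varepsilon}$ belong to the ellipticity class $M(\alpha,\beta)$ defined in Subsection \ref{sect: relaxed}. Let $u^{\varepsilon}, w^{\varepsilon} \in H^{1}_{0}(D^{\varepsilon})$ solve
\[
-\mathrm{div}(A^{\varepsilon}\nabla u^{\varepsilon}) = f, \qquad -\mathrm{div}(A^{\varepsilon}\nabla w^{\varepsilon}) = 1 \qquad \text{in } D^{\varepsilon},
\]
and let $T(D^{\varepsilon})$ be the torsional rigidity of $D^{\varepsilon}$. For $p,q \in [1,2]$, put
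\begin{equation}\label{def: delta}
\delta_{d,p,q} := \frac{1}{d+2}\left(1 - \frac{d}{p'} - \frac{d}{q'}\right).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Sato}}, with an explicit constant]
Suppose that $T(D^{\varepsilon}) \to 0$. Then there are a subsequence and a nonnegative measure $k$ on $\overline{D}$, with $\beta^{-1} \le k(\overline{D}) \le \alpha^{-1}$, such that $u^{\varepsilon}/T(D^{\varepsilon}) \rightharpoonup kf$ as measures for every $f \in C(\overline{D})$. If $\delta_{d,p,q} > 0$ and $f \in C(\overline{D}) \cap W^{1,p'}(D)$, then
\[
\n{\frac{u^{\varepsilon} - w^{\varepsilon}f}{T(D^{\varepsilon})}}_{L^{q}(D)} \le \frac{30\beta}{\alpha^{2}}\n{\nabla f}_{L^{p'}(D^{\varepsilon})}T(D^{\varepsilon})^{\delta_{d,p,q}}.
\]
\end{theorem}

\medskip\noindent
\textbf{Idea of the proof.}
As in \cite{Sato}, the convergence follows from the error estimate by density and compactness. We drop $\varepsilon$ and prove the estimate in two steps.

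\emph{Step 1: duality.} If $v$ solves the adjoint problem with source $g$, then
\begin{equation}\label{eq: identity intro}
\int g\,(u - wf) = \int v\,A\nabla w \cdot \nabla f - \int w\,A\nabla f \cdot \nabla v.
\end{equation}
Both $v$ and $w$ are solutions with sources in $L^{r}$ for some $r \ge d$. Hence the two integrals on the right are of the same kind, and H\"older's inequality handles both.

\emph{Step 2: unit torsional rigidity.} The exponent $\delta_{d,p,q}$ is the one dictated by dilations, so we may assume that $T = 1$. The $L^{1}$ norm is then dominated by the energy norm. One truncation bounds $v$ and $w$ in the energy norm and in every $L^{s}$ at once.

\medskip\noindent
\textbf{Novelties of the present paper and relation to earlier work.}

\emph{What is removed.} In \cite{Sato}, the equation for $z = u - wf$ is tested with $z$. This produces the term $\int z\,A\nabla w \cdot \nabla f$, which is controlled by the torsional Hardy inequality \cite[Lemmas 2.12, 3.22 and 3.23]{Sato}. Poincar\'e constants then lead from the energy of $z$ to its $L^{q}$ norm \cite[Lemma 2.13]{Sato}. We never estimate the energy of $z$, so none of these steps is needed, and neither is the comparison principle \cite[Lemma 2.7]{Sato}. The multiplicative inequalities and the $L^{\infty}$ estimate of \cite[Lemmas A.1 and A.2]{Sato} give way to Lemma \ref{lem: bound}, whose short proof is the same in every dimension. For $d \ge 3$ even that truncation argument can be omitted (Remark \ref{rmk: no truncation}).

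\emph{What is borrowed.} The theorem, the corrector $wf$, and the reduction to an $\varepsilon$-independent estimate are due to Sato. Testing with an adjoint solution times a function is the device behind Tartar's method of oscillating test functions \cite{Tartar}, and it is applied to torsion functions in \cite{DMG,DMMurat}. The case $g = 1$ of \eqref{eq: identity intro} occurs in the proof of \cite[Proposition 3.13]{Sato}, where it serves to compare the torsion functions of $A$ and $A^{*}$. The truncation argument is classical \cite{Stampacchia,LU}. We use it in the form of a differential inequality, as do \cite[Proposition 3.1]{BR} and \cite[Lemma A.2]{Sato}. Our contribution is to see that \eqref{eq: identity intro} with general $g$, together with a dilation, reduces the whole theorem to the simplest case of that argument.

\subsection{Organization of the paper}
Section \ref{sect: preliminaries} fixes the setting and proves four elementary facts about torsion functions. Subsection \ref{sect: convergence} deduces the main theorem from an $\varepsilon$-independent estimate, and Subsection \ref{sect: proof} proves that estimate.

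\section{Preliminaries}\label{sect: preliminaries}
\subsection{Notations}
\begin{itemize}
\item $D \sub \R^{d}$, $d \ge 2$, is a nonempty bounded open set, and $\varepsilon$ runs through a sequence tending to $0$. Functions in $H^{1}_{0}(D)$ are extended by zero and taken quasi-continuous.
\item Integrals with no indicated measure are Lebesgue integrals over $\R^{d}$. We write $\mathcal{L}^{d}$ for Lebesgue measure, $\n{\cdot}_{s}$ for the norm of $L^{s}(\R^{d})$, and $s'$ for the exponent conjugate to $s$. In particular, $d' = d/(d-1)$.
\item Weak convergence of measures means convergence against $C_{b}(\R^{d})$, the bounded continuous functions. Every element of $C(\overline{D})$ extends to such a function.
\end{itemize}
We use the Sobolev inequality in the form \cite[proof of Theorem 7.10]{GT}
\begin{equation}\label{eq: sobolev}
\n{\varphi}_{d'} \le d^{-1/2}\n{\nabla \varphi}_{1}, \qquad \varphi \in W^{1,1}_{0}(D).
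\end{equation}

\subsection{Capacitary measures and relaxed Dirichlet problems}\label{sect: relaxed}
The setting is that of \cite{Sato}. A reader interested only in open sets $U \sub D$ may read $H^{1}_{0}(U)$ for $H^{1}_{\mu}$ and delete all integrals with respect to $\mu$.

A \emph{capacitary measure} is a nonnegative Borel measure that vanishes on sets of zero capacity and is outer regular with respect to quasi-open sets. For quasi-open $U$, the measure $I_{U}$ gives a set $E$ mass $0$ if $E \setminus U$ has zero capacity, and mass $\infty$ otherwise. Measures of this form are themselves called \emph{quasi-open}. Let $\Mcap(D)$ be the set of capacitary measures $\mu \ge I_{D}$. For such $\mu$, put
\[
H^{1}_{\mu} := H^{1}(\R^{d}) \cap L^{2}(\mu), \qquad \inn{\varphi}{\psi}_{\mu} := \int \nabla\varphi \cdot \nabla\psi + \int \varphi\psi \, d\mu,
\]
and let $\n{\cdot}_{\mu}$ be the associated norm. We take for granted the following standard facts (see \cite[Chapter 3]{Velichkov} and \cite{DMG}).
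\begin{itemize}
\item $H^{1}_{\mu}$ is a Hilbert space contained in $H^{1}_{0}(D)$, and it is stable under composition with Lipschitz functions vanishing at $0$.
\item $H^{1}_{\mu} = H^{1}_{0}(U)$ if $\mu = I_{U}$ with $U$ open, and $H^{1}_{\mu} \neq \{0\}$ if $\mu \neq I_{\varnothing}$.
\end{itemize}

For $0 < \alpha \le \beta < \infty$, the class $M(\alpha,\beta)$ consists of the bounded measurable matrix fields $A$ on $\R^{d}$ such that $A\xi\cdot\xi \ge \alpha|\xi|^{2}$ and $A^{-1}\xi\cdot\xi \ge \beta^{-1}|\xi|^{2}$ a.e., for all $\xi$. It is stable under the transposition $A \mapsto A^{*}$. The second condition gives $|A\xi|^{2} \le \beta A\xi\cdot\xi$, and hence $|A\xi| \le \beta|\xi|$. Set
\[
a(\varphi,\psi) := \int A\nabla\varphi\cdot\nabla\psi + \int \varphi\psi\,d\mu, \qquad \alpha_{0} := \min\{\alpha, 1\}, \qquad \beta_{0} := \max\{\beta, 1\}.
\]
By ellipticity and the Cauchy--Schwarz inequality,
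\begin{equation}\label{eq: form}
a(\varphi,\varphi) \ge \alpha_{0}\n{\varphi}_{\mu}^{2}, \qquad a(\varphi,\psi)^{2} \le \beta_{0}\,a(\varphi,\varphi)\n{\psi}_{\mu}^{2}.
\end{equation}
If $\mu$ is quasi-open, the integrals with respect to $\mu$ vanish. In that case \eqref{eq: form}, and everything below, also holds with $\alpha_{0} = \alpha$ and $\beta_{0} = \beta$.

For $f \in H^{-1}(D)$, the Lax--Milgram theorem gives a unique $u \in H^{1}_{\mu}$ with $a(u,\varphi) = \inn{f}{\varphi}$ for all $\varphi \in H^{1}_{\mu}$. This solution of the \emph{relaxed Dirichlet problem} is denoted by $R_{A,\mu}f$.

\subsection{Torsion functions}
The \emph{torsion functions} are $w_{A,\mu} := R_{A,\mu}1$ and $w_{\mu} := w_{\mathrm{Id},\mu}$. The \emph{torsional rigidity} and the \emph{set of finiteness} of $\mu$ are
\[
T(\mu) := \int w_{\mu} = \n{w_{\mu}}_{\mu}^{2}, \qquad \Omega_{\mu} := \{w_{\mu} > 0\}.
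\]
The facts in the next lemma are all known (cf.\ \cite{Velichkov,Sato}). We prove them to keep the argument self-contained.

\begin{lemma}\label{lem: basic}
Let $A \in M(\alpha,\beta)$, $\mu \in \Mcap(D) \setminus \{I_{\varnothing}\}$, and $T := T(\mu)$.
\begin{enumerate}[(a)]
\item $\n{\varphi}_{1} \le T^{1/2}\n{\varphi}_{\mu}$ for all $\varphi \in H^{1}_{\mu}$. In particular, $T > 0$.
\item Every $\varphi \in H^{1}_{\mu}$ vanishes a.e.\ outside $\Omega_{\mu}$.
\item If $\n{h}_{L^{\infty}(D)} \le 1$, then $\n{R_{A,\mu}h}_{\mu} \le \alpha_{0}^{-1}T^{1/2}$ and $\n{R_{A,\mu}h}_{1} \le \alpha_{0}^{-1}T$.
\item $w_{A,\mu} \ge 0$ and $\beta_{0}^{-1}T \le \int w_{A,\mu} \le \alpha_{0}^{-1}T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\int |\varphi| = \inn{w_{\mu}}{|\varphi|}_{\mu} \le T^{1/2}\n{\varphi}_{\mu}$.

(b) For $n \ge 1$, the function $\psi := (|\varphi| - nw_{\mu})_{+}$ satisfies $\inn{|\varphi| - nw_{\mu}}{\psi}_{\mu} = \n{\psi}_{\mu}^{2}$. Hence
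\[
n\int_{\R^{d}\setminus\Omega_{\mu}}|\varphi| \le n\int\psi = \inn{|\varphi|}{\psi}_{\mu} - \n{\psi}_{\mu}^{2} \le \tfrac14\n{\varphi}_{\mu}^{2},
\]
and we let $n \to \infty$.

(c) For $u = R_{A,\mu}h$, we have $\alpha_{0}\n{u}_{\mu}^{2} \le \int hu \le \n{u}_{1} \le T^{1/2}\n{u}_{\mu}$.

(d) Write $w = w_{A,\mu}$. Its negative part satisfies $a(w_{-},w_{-}) = -a(w,w_{-}) = -\int w_{-} \le 0$, so $w \ge 0$. The upper bound is in (c). The lower bound follows from \eqref{eq: form}, since $T^{2} = a(w,w_{\mu})^{2} \le \beta_{0}T\int w$.
\end{proof}

\section{Main results}
\subsection{Convergence results and quantitative error estimates}\label{sect: convergence}

\begin{theorem}[{\cite[Theorem 3.1]{Sato}}, with an explicit constant]\label{thm: main}
Let $(A^{\varepsilon}) \sub M(\alpha,\beta)$ and $(\mu^{\varepsilon}) \sub \Mcap(D)\setminus\{I_{\varnothing}\}$. Write $R^{\varepsilon} := R_{A^{\varepsilon},\mu^{\varepsilon}}$, $w^{\varepsilon} := w_{A^{\varepsilon},\mu^{\varepsilon}}$, and $T^{\varepsilon} := T(\mu^{\varepsilon})$. Then $T^{\varepsilon} \to 0$ if and only if $R^{\varepsilon}f \to 0$ in $H^{1}_{0}(D)$, weakly or equivalently strongly, for every $f \in H^{-1}(D)$. In that case the following hold.
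\begin{enumerate}[(i)]
\item If $p,q \in [1,2]$ satisfy $\frac{1}{p'} + \frac{1}{q'} < \frac{1}{d}$ and $f \in C_{b}(\R^{d}) \cap W^{1,p'}(D)$, then
\[
\n{\frac{R^{\varepsilon}f - w^{\varepsilon}f}{T^{\varepsilon}}}_{q} \le \frac{30\beta}{\alpha_{0}^{2}}\n{\nabla f}_{L^{p'}(\Omega_{\mu^{\varepsilon}})}(T^{\varepsilon})^{\delta_{d,p,q}}.
\]
\item $\n{R^{\varepsilon}f - w^{\varepsilon}f}_{1}/T^{\varepsilon} \to 0$ for every $f \in C_{b}(\R^{d})$.
\item There are a subsequence and a nonnegative Borel measure $k$ supported in $\overline{D}$, with $\beta_{0}^{-1} \le k(\overline{D}) \le \alpha_{0}^{-1}$, such that $R^{\varepsilon}f/T^{\varepsilon} \rightharpoonup kf$ weakly as measures for every $f \in C_{b}(\R^{d})$.
\end{enumerate}
If all $\mu^{\varepsilon}$ are quasi-open, then $\alpha_{0}$ and $\beta_{0}$ may be replaced by $\alpha$ and $\beta$.
\end{theorem}

The substance of the theorem is an estimate for a single pair $(A,\mu)$.

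\begin{theorem}\label{thm: estimate}
Let $A \in M(\alpha,\beta)$, $\mu \in \Mcap(D)\setminus\{I_{\varnothing}\}$, $1 \le p \le 2$, and $1 \le q \le d'$. For every $f \in C_{b}(\R^{d}) \cap W^{1,p'}(D)$,
\begin{equation}\label{eq: estimate}
\n{R_{A,\mu}f - w_{A,\mu}f}_{q} \le \frac{30\beta}{\alpha_{0}^{2}}\n{\nabla f}_{L^{p'}(\Omega_{\mu})}T(\mu)^{1+\delta_{d,p,q}}.
\end{equation}
\end{theorem}

We first show how it implies Theorem \ref{thm: main}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $T^{\varepsilon} \to 0$. By Lemma \ref{lem: basic}(c), $R^{\varepsilon}f \to 0$ strongly in $H^{1}_{0}(D)$ for bounded $f$. This extends to all $f \in H^{-1}(D)$ by density, because coercivity makes the operators $R^{\varepsilon}: H^{-1}(D) \to H^{1}_{0}(D)$ uniformly bounded. Conversely, if $R^{\varepsilon}1 \rightharpoonup 0$, then $T^{\varepsilon} \to 0$ by Lemma \ref{lem: basic}(d).

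The hypothesis of (i) forces $q' > d$, that is, $q < d'$. Thus (i) is contained in Theorem \ref{thm: estimate}.

For (ii), take $h \in C_{c}^{\infty}(\R^{d})$. Lemma \ref{lem: basic}(c) and \eqref{eq: estimate} with $p = q = 1$ give
\[
\frac{\n{R^{\varepsilon}f - w^{\varepsilon}f}_{1}}{T^{\varepsilon}} \le \frac{2}{\alpha_{0}}\n{f - h}_{L^{\infty}(D)} + \frac{30\beta}{\alpha_{0}^{2}}\n{\nabla h}_{\infty}(T^{\varepsilon})^{\frac{1}{d+2}}.
\]
Let $\varepsilon \to 0$, and then let $h \to f$ uniformly on $\overline{D}$.

By Lemma \ref{lem: basic}(d), the functions $w^{\varepsilon}/T^{\varepsilon}$ define nonnegative measures on the compact set $\overline{D}$ with masses in $[\beta_{0}^{-1},\alpha_{0}^{-1}]$. A subsequence converges weakly to a measure $k$ with the same properties. Along it, $w^{\varepsilon}f/T^{\varepsilon} \rightharpoonup kf$ for every $f \in C_{b}(\R^{d})$, so (iii) follows from (ii).
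\end{proof}

\subsection{Proof of Theorem \ref{thm: estimate}}\label{sect: proof}

\begin{lemma}\label{lem: bound}
Let $A \in M(\alpha,\beta)$ and $\mu \in \Mcap(D)$ with $T(\mu) = 1$. Let $d \le r \le \infty$ and $\n{g}_{L^{r}(D)} \le 1$. Then $v := R_{A,\mu}g$ satisfies
\[
\n{\nabla v}_{2} \le \frac{5}{2\alpha_{0}} \qquad\text{and}\qquad \n{v}_{s} \le \frac{6}{\alpha_{0}} \quad (1 \le s \le \infty).
\]
\end{lemma}

\begin{proof}
We may assume that $v \neq 0$. For $t \ge \n{v}_{1}$, put
\[
v_{t} := (|v| - t)_{+}\operatorname{sgn} v, \qquad e(t) := \mathcal{L}^{d}(\{|v| > t\}), \qquad m(t) := \n{v_{t}}_{1} = \int_{t}^{\infty}e(\tau)\,d\tau.
\]
Chebyshev's inequality gives $e(t) \le 1$. Since also $r' \le d'$ and $vv_{t} \ge 0$, testing the equation with $v_{t}$ yields
\[
\alpha_{0}\n{\nabla v_{t}}_{2}^{2} \le \int gv_{t} \le \n{v_{t}}_{r'} \le \n{v_{t}}_{d'}.
\]
On the other hand, $\n{v_{t}}_{d'}^{2} \le d^{-1}e(t)\n{\nabla v_{t}}_{2}^{2}$ by \eqref{eq: sobolev} and the Cauchy--Schwarz inequality. Hence $\n{v_{t}}_{d'} \le e(t)/(d\alpha_{0})$, and H\"older's inequality gives
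\[
d\alpha_{0}\,m(t) \le e(t)^{1+\frac1d} = (-m'(t))^{1+\frac1d} \qquad \text{for a.e.\ } t \ge \n{v}_{1}.
\]
Thus $m^{\frac{1}{d+1}}$ decreases at rate at least $(d\alpha_{0})^{\frac{d}{d+1}}/(d+1)$ as long as it is positive, that is, for $t < \n{v}_{\infty}$. Since $m \le \n{v}_{1}$, we obtain
\[
\n{v}_{\infty} \le \n{v}_{1} + (d+1)\n{v}_{1}^{\frac{1}{d+1}}(d\alpha_{0})^{-\frac{d}{d+1}} \le 2\n{v}_{1} + \alpha_{0}^{-1},
\]
where the last step is the inequality of arithmetic and geometric means.

As $T(\mu) = 1$, Lemma \ref{lem: basic}(a) reads $\n{v}_{1} \le \n{v}_{\mu}$. Therefore, for every $1 \le s \le \infty$,
\begin{equation}\label{eq: all norms}
\n{v}_{s} \le \max\{\n{v}_{1}, \n{v}_{\infty}\} \le 2\n{v}_{\mu} + \alpha_{0}^{-1}.
\end{equation}
Finally, $\alpha_{0}\n{v}_{\mu}^{2} \le \int gv \le \n{v}_{r'}$. By \eqref{eq: all norms}, the number $x := \alpha_{0}\n{v}_{\mu}$ satisfies $x^{2} \le 2x + 1$, so $x \le 5/2$. Both claims follow.
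\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: estimate}]
Write $u := R_{A,\mu}f$ and $w := w_{A,\mu}$.

\emph{The case $T(\mu) = 1$.} Let $\n{g}_{L^{q'}(D)} \le 1$ and $v := R_{A^{*},\mu}g$, so that $a(\varphi,v) = \int g\varphi$ for all $\varphi \in H^{1}_{\mu}$. Since $q' \ge d$, Lemma \ref{lem: bound} applies to $v$. It also applies to $w$, with $r = \infty$.

In particular, $v$ and $w$ are bounded. As $f \in H^{1}(D) \cap C_{b}(\R^{d})$, the products $fv$ and $fw$ lie in $H^{1}_{0}(D) \cap L^{2}(\mu) = H^{1}_{\mu}$ and obey the Leibniz rule. The equations for $v$, $u$ and $w$ give
\[
\int gu = a(u,v) = \int fv = a(w,fv), \qquad \int gwf = a(fw,v).
\]
On subtracting, the terms $\int fwv\,d\mu$ and $\int fA\nabla w\cdot\nabla v$ cancel, and we are left with
\begin{equation}\label{eq: identity}
\int g\,(u - wf) = \int_{D} \bigl(v\,A\nabla w\cdot\nabla f - w\,A\nabla f\cdot\nabla v\bigr).
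\end{equation}
The last integrand vanishes a.e.\ outside $\Omega_{\mu}$ by Lemma \ref{lem: basic}(b). Define $s \in [2,\infty]$ by $\frac1s + \frac12 + \frac1{p'} = 1$. H\"older's inequality and Lemma \ref{lem: bound} give
\begin{equation}\label{eq: holder}
\begin{split}
\int g\,(u - wf) &\le \beta\bigl(\n{v}_{s}\n{\nabla w}_{2} + \n{w}_{s}\n{\nabla v}_{2}\bigr)\n{\nabla f}_{L^{p'}(\Omega_{\mu})}\\
&\le \frac{30\beta}{\alpha_{0}^{2}}\n{\nabla f}_{L^{p'}(\Omega_{\mu})}.
\end{split}
\end{equation}
Taking the supremum over $g$ proves \eqref{eq: estimate}.

\emph{The general case.} Let $\ell := T(\mu)^{\frac{1}{d+2}}$. Put $\hat{\varphi}(y) := \varphi(\ell y)$ for functions and matrix fields, and $\hat{\mu}(E) := \ell^{2-d}\mu(\ell E)$. Then $\hat{A} \in M(\alpha,\beta)$ and $\hat{\mu} \in \Mcap(\ell^{-1}D)$. A change of variables shows that
\[
R_{\hat{A},\hat{\mu}}\hat{f} = \ell^{-2}\hat{u}, \qquad w_{\hat{A},\hat{\mu}} = \ell^{-2}\hat{w}, \qquad \Omega_{\hat{\mu}} = \ell^{-1}\Omega_{\mu}, \qquad T(\hat{\mu}) = \ell^{-2-d}T(\mu) = 1.
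\]
The first case, applied to $(\hat{A},\hat{\mu},\hat{f})$, therefore reads
\[
\ell^{-2-\frac dq}\n{u - wf}_{q} \le \frac{30\beta}{\alpha_{0}^{2}}\,\ell^{1-\frac{d}{p'}}\n{\nabla f}_{L^{p'}(\Omega_{\mu})}.
\]
This is \eqref{eq: estimate}, because $3 + \frac dq - \frac{d}{p'} = (d+2)(1+\delta_{d,p,q})$.
\end{proof}

The proof of Theorem \ref{thm: main} is now complete. The two remarks below are not used in it.

\begin{remark}[A proof without truncation]\label{rmk: no truncation}
Let $T(\mu) = 1$. The Gagliardo--Nirenberg inequality \cite{Nirenberg} and Lemma \ref{lem: basic}(a) give
\begin{equation}\label{eq: GN}
\n{\varphi}_{s} \le C\bigl(\n{\nabla\varphi}_{2} + \n{\varphi}_{1}\bigr) \le 2C\n{\varphi}_{\mu}, \qquad \varphi \in H^{1}_{\mu},
\end{equation}
whenever $1 \le s < \infty$ and $\frac1s > \frac12 - \frac1d$. Here $C$ depends only on $d$ if $d \ge 3$ or $s \le 2$. In Theorem \ref{thm: main} we have $p' > d$, so the exponent $s$ in \eqref{eq: holder} lies in this range.

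The bounds needed in \eqref{eq: holder} then follow from \eqref{eq: GN} and the energy inequalities $\alpha_{0}\n{v}_{\mu}^{2} \le \n{v}_{q}$ and $\alpha_{0}\n{w}_{\mu}^{2} \le \n{w}_{1}$. The products $fv$ and $fw$ remain admissible, since multiplication by $f$ is bounded on $H^{1}_{0}(D)$ when $p' > d$. So, if one allows the constant to depend on $d$ as in \cite{Sato}, Lemma \ref{lem: bound} is needed only to keep it bounded as $p \to 2$ when $d = 2$.
\end{remark}

\begin{remark}[The exponents $d' < q \le 2$]
For these exponents $\delta_{d,p,q} < 0$, so they are not part of Theorem \ref{thm: main}, but they are allowed in \cite[Theorem 3.2]{Sato}. The identity \eqref{eq: identity} also yields \eqref{eq: estimate} for them, with a constant depending on $d$, $\alpha$ and $\beta$. Write $\lesssim$ for inequalities up to such a constant.

Let $T(\mu) = 1$, and take $g$ bounded with $\n{g}_{L^{q'}(D)} \le 1$. Then $v$ is bounded by Lemma \ref{lem: bound}, and $\n{v}_{\mu} + \n{v}_{2} \lesssim 1$ by \eqref{eq: GN}. Testing the equation for $w$ with $wv^{2}$ gives
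\[
\alpha\n{v\nabla w}_{2}^{2} \le \n{w}_{\infty}\bigl(\n{v}_{2}^{2} + 2\beta\n{v\nabla w}_{2}\n{\nabla v}_{2}\bigr),
\]
so $\n{v\nabla w}_{2} \lesssim 1$. Since also $\n{v\nabla w}_{1} \le \n{v}_{2}\n{\nabla w}_{2} \lesssim 1$, we have $\n{v\nabla w}_{p} \lesssim 1$. This bound replaces the term $\n{v}_{s}\n{\nabla w}_{2}$ in \eqref{eq: holder}, and the rest of the proof is unchanged.
\end{remark}

\end{document}
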